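\documentclass[11pt,twoside]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\md}{\,\mathrm{d}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\conf}{\mathrm{conf}}
\newcommand{\supp}{\operatorname{supp}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\title{A short proof of global existence for semilinear wave equations\\ with time-dependent scale-invariant damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of He, Sun and Zhang on global small solutions of $\p_t^2u-\Delta u+\frac{\mu}{t}\p_tu=|u|^p$, where $n\ge3$, $\mu\in(0,1)\cup(1,2)$ and $p_{\crit}(n,\mu)<p\le p_{\conf}(n,\mu)$.

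In hyperbolic coordinates the linear equation becomes a wave equation on hyperbolic space with a nonnegative, time-independent potential. A dispersive estimate for its propagator follows from the spectral theorem, the classical Riemann function and the Riesz--Thorin theorem. Young's inequality then gives the weighted Strichartz estimate. The same argument covers all $0<\mu\le2$ and $p_{\crit}(n,\mu)<p<\frac{n+3}{n-1}$.
\end{abstract}

\noindent{\bf Keywords:} Global existence, Scale-invariant damping, Weighted Strichartz estimate, Hyperbolic space, Weak solution

\smallskip
\noindent{\bf Mathematics Subject Classification:} 35L71, 35Q05, 35B45

\tableofcontents

\section{Introduction}

\subsection{The problem and the main result}

We study the Cauchy problem
\begin{equation}\label{eq:main}
\left\{\enspace
\begin{aligned}
&Lu:=\p_t^2u-\Delta u+\frac{\mu}{t}\,\p_tu=|u|^p, \qquad (t,x)\in(1,\infty)\times\R^n,\\
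&u(1,x)=\ve u_0(x),\quad \p_tu(1,x)=\ve u_1(x),
\end{aligned}
\right.
\end{equation}
with $p>1$ and $u_0,u_1\in C_c^\infty(\R^n)$. By a global weak solution we mean a function $u\in L^p_{\rm loc}([1,\infty)\times\R^n)$ such that, for all $\varphi\in C_c^\infty([1,\infty)\times\R^n)$,
\begin{equation}\label{eq:weak}
\int_1^\infty\!\!\int_{\R^n}\big(u\,L\varphi-|u|^p\varphi\big)\,t^\mu\md x\md t
=\ve\int_{\R^n}\big(u_1\,\varphi(1,\cdot)-u_0\,\p_t\varphi(1,\cdot)\big)\md x .
\end{equation}

When $\mu=0$, Strauss \cite{Str} conjectured that small solutions are global if $p$ exceeds the positive root $p_s(n)$ of $(n-1)p^2-(n+1)p-2=0$. Georgiev, Lindblad and Sogge \cite{GLS} proved this in all dimensions for $p\le\frac{n+3}{n-1}$, using Strichartz estimates weighted by powers of $t^2-|x|^2$. Tataru \cite{Tat} later derived such estimates from dispersive estimates on hyperbolic space.

When $\mu>0$ is not too large, the damping acts like $\mu$ extra space dimensions. This shift was found for $\mu=2$ by D'Abbicco, Lucente and Reissig \cite{DLR}. Accordingly one sets
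\[
N=n+\mu,\qquad p_{\crit}(n,\mu)=p_s(N),\qquad p_{\conf}(n,\mu)=\frac{N+3}{N-1}.
\]
Solutions can blow up for $p\le p_{\crit}(n,\mu)$; see Ikeda and Sobajima \cite{IS} and Fan, Lai and Takamura \cite{FLT}. Global existence has been studied by D'Abbicco \cite{DA} for $n=1$, by Li, Wang and Yin \cite{LWY} and He, Li and Yin \cite{HLY} for $n=2$, and by Li and Yin \cite{LY1,LY2} for $n=3$ and $\mu\ge\frac{14}5$.

For $n\ge3$, $\mu\in(0,1)\cup(1,2)$ and $p_{\crit}(n,\mu)<p\le p_{\conf}(n,\mu)$, global existence is the main theorem of He, Sun and Zhang \cite[Theorem 1.1]{HSZ}. They transform \eqref{eq:main} into a generalized Tricomi equation, in different ways for $\mu<1$ and $\mu>1$, and adapt the Fourier integral operator analysis of \cite{GLS} to that equation. This requires two endpoint estimates, each divided into cases according to the time and the distance to the light cone. To our knowledge the theorem has been proved only by this route.

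We give a direct proof. Since $p_{\conf}(n,\mu)<\frac{n+3}{n-1}$, the following statement contains their theorem.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $0<\mu\le2$, $p_{\crit}(n,\mu)<p<\frac{n+3}{n-1}$ and $u_0,u_1\in C_c^\infty(\R^n)$. Fix any $\gamma$ with
\begin{equation}\label{eq:gamma}
\frac1{p(p+1)}<\gamma<\frac{(n+\mu-1)p-(n+\mu+1)}{2(p+1)}.
\end{equation}
If $\ve>0$ is small enough, then \eqref{eq:main} has a global weak solution $u$ such that
\begin{equation}\label{eq:concl}
\big(1+\big|t^2-|x|^2\big|\big)^{\gamma}\,t^{\frac{\mu}{p+1}}u\in L^{p+1}([1,\infty)\times\R^n).
\end{equation}
\end{theorem}

The interval \eqref{eq:gamma} is nonempty precisely because $p>p_{\crit}(n,\mu)$.

Theorem \ref{thm:main} rests on one linear estimate. Let $\Lambda=\{(t,x):t>|x|\}$. For $F\in C_c^\infty(\Lambda)$, the \emph{forward solution} of $Lu=F$ is the smooth solution in $\{t>0\}$ that vanishes for small $t$. By finite speed of propagation it is supported in the causal future of $\supp F$.

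\begin{theorem}[Weighted Strichartz estimate]\label{thm:str}
Let $n\ge3$, $0<\mu\le2$, $2<q<\frac{2(n+1)}{n-1}$, $q'=\frac q{q-1}$, and
\begin{equation}\label{eq:g12}
\gamma_1<N\Big(\frac12-\frac1q\Big)-\frac12,\qquad
\gamma_2=\gamma_1+1-(N+1)\Big(\frac12-\frac1q\Big).
\end{equation}
Then for every $F\in C_c^\infty(\Lambda)$ the forward solution of $Lu=F$ satisfies
\begin{equation}\label{eq:str}
\big\|(t^2-|x|^2)^{\gamma_1}t^{\frac\mu q}u\big\|_{L^q(\Lambda)}
\le C\,\big\|(t^2-|x|^2)^{\gamma_2}t^{\frac\mu{q'}}F\big\|_{L^{q'}(\Lambda)},
\end{equation}
where $C$ depends only on $n$, $\mu$, $q$ and $\gamma_1$.
\end{theorem}

Observe that \eqref{eq:g12} forces $\gamma_2<\frac1q$.

\subsection{Proof of the main theorem}

We first deduce Theorem \ref{thm:main} from Theorem \ref{thm:str}, by the iteration of \cite{GLS}. Take $q=p+1$, so that $q'=q/p$, and take $\gamma_1=\gamma$. The upper bound in \eqref{eq:gamma} is the condition on $\gamma_1$ in \eqref{eq:g12}. The lower bound gives $\gamma_2<\frac1q<p\gamma$.

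\paragraph{The solution operator.}
Cover the supports of $u_0$ and $u_1$ by finitely many balls $\{|x-x_j|<\frac12\}$, and put
\[
D_j=\{t>1,\ |x-x_j|<t-\tfrac12\},\qquad D=\bigcup_jD_j,\qquad w=t\,\big(1+\big|t-|x|\big|\big).
\]
On $D_j$ the number $t-|x-x_j|$ exceeds $\frac12$ and differs from $t-|x|$ by at most $|x_j|$. Hence $t^2-|x-x_j|^2$ is comparable to $w$ on $D_j$. Moreover $w\ge1$ and $1+|t^2-|x|^2|\le Cw$ on $D$. Let $X$ and $Y$ be the spaces of functions on $D$, extended by zero, with norms
\[
\|u\|_X=\big\|w^\gamma t^{\frac\mu q}u\big\|_{L^q(D)},\qquad
\|F\|_Y=\big\|w^{p\gamma}t^{\frac\mu{q'}}F\big\|_{L^{q'}(D)}.
\]

Write $SF$ for the forward solution of $Lu=F$. If $F\in C_c^\infty(D_j)$, then $SF$ is supported in $D_j$, and Theorem \ref{thm:str}, translated by $x_j$, gives $\|SF\|_X\le C\|F\|_Y$. By a partition of unity this holds for all $F\in C_c^\infty(D)$. So $S$ extends to a bounded operator $Y\to X$. For $\varphi$ as in \eqref{eq:weak}, the identity
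\begin{equation}\label{eq:weakS}
\int_1^\infty\!\!\int_{\R^n}(SF\cdot L\varphi-F\varphi)\,t^\mu\md x\md t=0
\end{equation}
holds for $F\in C_c^\infty(D)$ by integration by parts, and for all $F\in Y$ by density.

\paragraph{The iteration.}
Let $u^0$ be the smooth solution of $Lu^0=0$ with data $(u_0,u_1)$ at $t=1$. For $t>1$ its support lies in $D$. Choose a smooth function $\chi(t)$ equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. Then $L(\chi u^0)\in C_c^\infty(D)$, so $\chi u^0=SL(\chi u^0)\in X$. The function $(1-\chi)u^0$ is bounded and has bounded support. Hence $u^0\in X$.

The weight of $Y$ is the $p$-th power of the weight of $X$, so H\"older's inequality gives
\[
\big\||u|^p-|\tilde u|^p\big\|_Y\le p\,\big(\|u\|_X+\|\tilde u\|_X\big)^{p-1}\|u-\tilde u\|_X .
\]
For small $\ve$, the map $u\mapsto\ve u^0+S(|u|^p)$ is therefore a contraction of the ball $\|u\|_X\le2\ve\|u^0\|_X$. Its fixed point satisfies \eqref{eq:weak} by \eqref{eq:weakS}, and it satisfies \eqref{eq:concl} because it lies in $X$. \qed

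\subsection{Remarks}

\begin{remark}
The value $\mu=1$ is not reached by the Tricomi transformation, and the case $n=3$, $\mu=1$ is listed as open in \cite[Remark 1.3]{LY2}. Theorem \ref{thm:main} settles that case for $p_{\crit}(3,1)=2<p<3$.
\end{remark}

\begin{remark}
On the way to their main theorem, the authors of \cite{HSZ} prove global existence for a family of Tricomi equations. We neither use nor reprove that result.
\end{remark}

\subsection{Outline of the proof of Theorem \ref{thm:str}}

Write $(t,x)=e^\tau\omega$, with $\omega$ on the unit hyperboloid $\Hy$. Because the damping is scale-invariant, $L$ is conjugate to $\p_\tau^2+H$, where $H\ge0$ is a Schr\"odinger operator on $\Hy$ that does not depend on $\tau$. The propagator of this equation is Lipschitz in $\tau$ as an operator on $L^2$. Its averages over short intervals of $\tau$ have bounded kernels, which can be read off from the Riemann function. Interpolating these two facts gives an $L^{q'}\to L^q$ estimate with the decay rate of dimension $n$.

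The shift from $n$ to $N$ has a geometric source. The powers of $t$ in \eqref{eq:str} leave a negative power of the height $\omega_0$ on each side of the propagator. Singularities travel a distance $\tau$ in time $\tau$, and two points of $\Hy$ at distance $\tau$ have heights whose product is at least $e^\tau/4$. So the weights supply additional exponential decay.

The passage to hyperbolic space, and from a dispersive estimate to a weighted Strichartz estimate by convolution in $\tau$, is Tataru's method for $\mu=0$ \cite{Tat}; see also \cite{SSW,WZ}. The Riemann function of $L$ is classical. Representation formulas built on it in all dimensions are due to Yagdjian and Galstian \cite{YG} in de Sitter spacetime and to Palmieri \cite{Pal} for $L$. Lemma \ref{lem:rep} is such a formula, written with fractional integrals in the manner of M.~Riesz \cite{Rie}. Replacing analytic interpolation by a dyadic sum away from the endpoint is a standard device, as in Tomas \cite{Tom}. What we add is the treatment of the potential by averaging in $\tau$, and the gain from the weights in Proposition \ref{prop:weighted}. No estimate from these papers is used below.

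Section 2 computes the kernel of the propagator, Section 3 proves the dispersive estimates, and Section 4 completes the proof of Theorem \ref{thm:str}.

\section{Basic formulas and estimates}

From now on
\[
m=\frac{n-1}2,\qquad a=\frac\mu2\in(0,1],\qquad \kappa=a(1-a)\ge0 .
\]
With $v=t^au$ and $G=t^aF$, the equation $Lu=F$ becomes
\begin{equation}\label{eq:v}
\p_t^2v-\Delta v+\kappa t^{-2}v=G .
\end{equation}
We fix $\eta\in C_c^\infty((0,1))$ with $\eta\ge0$ and $\int\eta=1$, and write $\eta_\delta=\delta^{-1}\eta(\cdot/\delta)$.

\subsection{The fundamental solution}

The function $E(z)={}_2F_1(a,1-a;1;-z)$ is smooth for $z>-1$ and satisfies
\begin{equation}\label{eq:ode}
z(1+z)E''+(1+2z)E'+\kappa E=0,\qquad E(0)=1 .
\end{equation}
If $a=1$, then $E\equiv1$. If $a<1$, Euler's integral formula reads
\[
E(z)=\frac{\sin\pi a}{\pi}\int_0^1(1+\sigma z)^{-a}\,\sigma^{-a}(1-\sigma)^{a-1}\md\sigma .
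\]
In both cases
\begin{equation}\label{eq:symbol}
|z^jE^{(j)}(z)|\le C_j\qquad(z\ge0,\ j=0,1,2,\dots).
\end{equation}

Let $E_+=E\,\mathbf 1_{(0,\infty)}$, and let $I^\nu$ denote convolution with $z_+^{\nu-1}/\Gamma(\nu)$. We need the derivative of order $m$ of $E_+$, that is, the distribution
\[
k=J^{(\ell)},\qquad\text{where}\quad \ell=\lfloor m\rfloor+1,\quad J=I^{\ell-m}E_+ .
\]
It is supported in $[0,\infty)$. Since $I^mI^{\ell-m}=I^\ell$, it satisfies $I^mk=E_+$.

\begin{lemma}\label{lem:k}
{\rm(i)} If $\varphi\in C_c^\infty(\R)$ is supported in an interval of length $h$, then
\[
|\langle k,\varphi\rangle|\le Ch^{\ell+1-m}\sup|\varphi^{(\ell)}| .
\]
{\rm(ii)} On $(0,\infty)$, $k$ is a smooth function and $|k(z)|\le Cz^{-m}$.
\end{lemma}

\begin{proof}
Put $\nu=\ell-m\in\{\frac12,1\}$. The function $E_+$ is bounded, and $\int_\R|(z+h)_+^{\nu-1}-z_+^{\nu-1}|\md z=Ch^\nu$ for $h>0$. Hence $|J(z)-J(z_0)|\le C|z-z_0|^\nu$. Taking $z_0\in\supp\varphi$ in
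\[
\langle k,\varphi\rangle=(-1)^\ell\int\big(J(z)-J(z_0)\big)\varphi^{(\ell)}(z)\md z
\]
proves (i). For $z>0$ we have $J(z)=\frac{z^\nu}{\Gamma(\nu)}\int_0^1(1-\sigma)^{\nu-1}E(\sigma z)\md\sigma$. Differentiating $\ell$ times and using \eqref{eq:symbol} proves (ii).
\end{proof}

\begin{lemma}\label{lem:rep}
Let $Z(t,s,r)=\frac{(t-s)^2-r^2}{4ts}$ and $k_\lambda=k*\eta_\lambda$. For $G\in C_c^\infty(\Lambda)$, the forward solution of \eqref{eq:v} is given at every point by
\begin{equation}\label{eq:rep}
v(t,x)=\lim_{\lambda\to0}\ \frac12\int_0^t\!\!\int_{\R^n}(4\pi ts)^{-m}\,k_\lambda\big(Z(t,s,|x-y|)\big)\,G(s,y)\md y\md s .
\end{equation}
\end{lemma}

\begin{proof}
Fix $s>0$ and let $R(t,r)=E(Z(t,s,r))$. One computes
\[
Z_t^2-Z_r^2=\frac{Z(1+Z)}{t^2},\qquad Z_{tt}-Z_{rr}=\frac{1+2Z}{t^2},
\]
so \eqref{eq:ode} gives $R_{tt}-R_{rr}+\kappa t^{-2}R=0$. The function $R$ is even in $r$. It equals $1$ on the line $r=t-s$, so $R_t+R_r=0$ on that line. Set
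\[
M(t,s,\xi)=\int_0^{t-s}R(t,r)\cos(r|\xi|)\md r .
\]
Then $M=0$ and $M_t=1$ at $t=s$. Differentiating twice in $t$, and integrating the term with $R_{rr}$ by parts twice, we find
\[
M_{tt}+(|\xi|^2+\kappa t^{-2})M=(R_t+R_r)(t,t-s)\,\cos\big((t-s)|\xi|\big)=0 .
\]
By Duhamel's principle, $\hat v(t,\xi)=\int_0^tM(t,s,\xi)\,\hat G(s,\xi)\md s$.

Next, polar coordinates in $\R^{n-1}=\R^{2m}$ give
\[
\int_{\R^{n-1}}k_\lambda\Big(z-\frac{|x'|^2}{4ts}\Big)\md x'=(4\pi ts)^m\,I^mk_\lambda(z)=(4\pi ts)^m(E_+*\eta_\lambda)(z).
\]
Integrating first over the hyperplanes orthogonal to $\xi$, we see that the Fourier transform of the function $x\mapsto\frac12(4\pi ts)^{-m}k_\lambda(Z(t,s,|x|))$, for $s<t$, is
\[
\int_0^{t-s}(E_+*\eta_\lambda)\big(Z(t,s,r)\big)\cos(r|\xi|)\md r .
\]
This is bounded by $C(t-s)$ and tends to $M(t,s,\xi)$ as $\lambda\to0$. Fourier inversion and dominated convergence give \eqref{eq:rep}.
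\end{proof}

\subsection{The equation on hyperbolic space}

Let $\Hy=\{\omega=(\omega_0,\bar\omega)\in\R^{1+n}:\omega_0=\sqrt{1+|\bar\omega|^2}\}$, with its volume element $\mathrm d\omega=\mathrm d\bar\omega/\omega_0$, distance $d$ and Laplacian $\Delta_\Hy$. We have
\begin{equation}\label{eq:geom}
\cosh d(\omega,\zeta)=\omega_0\zeta_0-\bar\omega\cdot\bar\zeta\le2\omega_0\zeta_0,\qquad
\operatorname{vol}\{\omega_0\le\rho\}\le C\rho^{2m}.
\end{equation}
In the coordinates $(t,x)=e^\tau\omega$ on $\Lambda$,
\[
t^2-|x|^2=e^{2\tau},\qquad
\mathrm dt\md x=e^{(2m+2)\tau}\md\tau\md\omega,\qquad
\p_t^2-\Delta=e^{-2\tau}(\p_\tau^2+2m\p_\tau-\Delta_\Hy).
\]
Hence, with $V=e^{m\tau}v$ and $g=e^{(m+2)\tau}G$, equation \eqref{eq:v} becomes
\[
\p_\tau^2V+HV=g,\qquad H=-\Delta_\Hy-m^2+\kappa\,\omega_0^{-2}.
\]

The spectrum of $-\Delta_\Hy$ on $L^2(\Hy)$ is contained in $[m^2,\infty)$ (see \cite{McK}), and the potential is bounded and nonnegative. So $H$ is self-adjoint and $H\ge0$. Define
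\[
U(\tau)=\frac{\sin(\tau\sqrt H)}{\sqrt H},
\]
and write $\|\cdot\|_{r\to s}$ for the operator norm from $L^r(\Hy)$ to $L^s(\Hy)$. The spectral theorem gives
\begin{equation}\label{eq:lip}
U(0)=0,\qquad \|U(\tau)-U(\sigma)\|_{2\to2}\le|\tau-\sigma| .
\end{equation}

If $G\in C_c^\infty(\Lambda)$, the forward solution $v$ is supported in $\{t-|x|\ge c\}$ for some $c>0$. This set meets each region $\{\tau\le T\}$ in a compact subset of $\Lambda$. Thus $V(\tau)\in C_c^\infty(\Hy)$ depends smoothly on $\tau$ and vanishes for $\tau<\log c$, and Duhamel's formula applies:
\begin{equation}\label{eq:duh}
V(\tau)=\int_0^\infty U(\sigma)\,g(\tau-\sigma)\md\sigma .
\end{equation}
Comparing \eqref{eq:duh} with \eqref{eq:rep} identifies the kernel of any average of $U$.

\begin{lemma}\label{lem:ker}
Let $\psi\in C_c^\infty((0,\infty))$. The operator $\int\psi(\sigma)U(\sigma)\md\sigma$ has the kernel
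\[
K(\omega,\zeta)=\tfrac12(2\pi B)^{-m}\langle k,\varphi\rangle,\qquad B=2\omega_0\zeta_0,
\]
where $\varphi\in C_c^\infty(\R)$ is obtained from $\psi$ by the change of variable
\begin{equation}\label{eq:phi}
z=\frac{\cosh\sigma-\cosh d(\omega,\zeta)}{B},\qquad \varphi(z)\md z=\psi(\sigma)\md\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\Hy)$ and $g(\tau,\zeta)=\psi(-\tau)f(\zeta)$. By \eqref{eq:duh}, $\int\psi(\sigma)U(\sigma)f\md\sigma=V(0)$, which is the restriction of $v$ to $\Hy$. We evaluate \eqref{eq:rep} at $(t,x)=\omega$ and substitute $(s,y)=e^{-\sigma}\zeta$, where $\sigma>0$ on $\supp G$. Then $Z(t,s,|x-y|)$ is the variable $z$ of \eqref{eq:phi}, and
\[
4ts=2Be^{-\sigma},\qquad G(s,y)\md y\md s=e^{-m\sigma}\psi(\sigma)f(\zeta)\md\sigma\md\zeta .
\]
The restriction $s<t$ may be dropped. Indeed, $s\ge t$ and $Z\ge0$ would imply $s\pm|y|\ge t\pm|x|$, and hence $e^{-2\sigma}\ge1$. Therefore
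\[
V(0,\omega)=\lim_{\lambda\to0}\int_\Hy\tfrac12(2\pi B)^{-m}\langle k_\lambda,\varphi\rangle f(\zeta)\md\zeta .
\]
For fixed $\omega$ and $\zeta\in\supp f$, the functions $\varphi$ have supports in a fixed interval and uniformly bounded derivatives of each order. So $\langle k_\lambda,\varphi\rangle\to\langle k,\varphi\rangle$ uniformly in $\zeta$.
\end{proof}

\section{Dispersive estimates}

Let $q$ be as in Theorem \ref{thm:str}, and put
\[
\theta=1-\frac2q\in(0,1),\qquad b=\frac{\mu\theta}2>0 .
\]
The upper bound on $q$ is equivalent to the first inequality in
\begin{equation}\label{eq:exp}
(m+1)\theta<1,\qquad b<m(1-\theta).
\end{equation}
The second follows from it, since $\mu\le2$ and $m\ge1$ give $b\le\theta\le m^2\theta<m(1-\theta)$. Constants in this section do not depend on $\tau$ or $\delta$.

\subsection{The estimate without weight}

Fix $\tau>0$ and let $\delta_0=\min\{1,\tau\}$. For $0<\delta\le\delta_0$, let $K_\delta$ be the kernel of
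\[
U_\delta=\int\eta_\delta(\sigma-\tau)\,U(\sigma)\md\sigma .
\]

\begin{lemma}\label{lem:Kd}
For all $\omega,\zeta\in\Hy$ we have $|K_\delta(\omega,\zeta)|\le C(\delta\sinh\tau)^{-m}$. If $\omega_0\zeta_0\le e^\tau/8$, then also $|K_\delta(\omega,\zeta)|\le Ce^{-m\tau}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:ker} with $\psi=\eta_\delta(\cdot-\tau)$, so that $\varphi(z)=B\,\eta_\delta(\sigma-\tau)/\sinh\sigma$. For $\sigma\in[\tau,\tau+\delta]$, $\sinh\sigma$ is comparable to $\sinh\tau$, and $|\p_\sigma^j(1/\sinh\sigma)|\le C_j\delta^{-j}/\sinh\tau$. Put $h=\delta\sinh\tau/B$. Then $\varphi$ is supported in an interval of length at most $Ch$. Since $\p_z=(B/\sinh\sigma)\,\p_\sigma$, we have $|\varphi^{(\ell)}|\le Ch^{-1-\ell}$. Lemma \ref{lem:k}(i) gives $|K_\delta|\le C(Bh)^{-m}$, which is the first bound.

If $\omega_0\zeta_0\le e^\tau/8$, then $\cosh d(\omega,\zeta)\le e^\tau/4$ by \eqref{eq:geom}, while $\cosh\sigma\ge e^\tau/2$. Hence $z\ge e^\tau/(4B)$ on $\supp\varphi$. As $\varphi\ge0$ and $\int\varphi=1$, Lemma \ref{lem:k}(ii) gives the second bound.
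\end{proof}

\begin{proposition}\label{prop:plain}
For $\tau>0$, we have $\|U(\tau)\|_{q'\to q}\le C(1+\tau)(\sinh\tau)^{-m\theta}$.
\end{proposition}

\begin{proof}
By \eqref{eq:lip}, $\|U_\delta-U(\tau)\|_{2\to2}\le\delta$. Together with Lemma \ref{lem:Kd} this gives
\[
\|U_{\delta/2}-U_\delta\|_{2\to2}\le2\delta,\qquad
\|U_{\delta/2}-U_\delta\|_{1\to\infty}\le C(\delta\sinh\tau)^{-m}.
\]
By the Riesz--Thorin theorem,
\[
\|U_{\delta/2}-U_\delta\|_{q'\to q}\le C\delta^{1-(m+1)\theta}(\sinh\tau)^{-m\theta}.
\]
In the same way, $\|U_{\delta_0}\|_{2\to2}\le\tau+\delta_0\le2(1+\tau)\delta_0$ leads to
\[
\|U_{\delta_0}\|_{q'\to q}\le C(1+\tau)\,\delta_0^{1-(m+1)\theta}(\sinh\tau)^{-m\theta}.
\]
The power of $\delta$ is positive by \eqref{eq:exp}, so we may sum over $\delta=2^{-j}\delta_0$, $j\ge0$. This proves the estimate. It also shows that $U_{2^{-j}\delta_0}\to U(\tau)$ in the norm $\|\cdot\|_{q'\to q}$.
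\end{proof}

\subsection{The estimate with weight}

\begin{proposition}\label{prop:weighted}
For $\tau>0$, with $\omega_0^{-b}$ acting by multiplication,
\[
\big\|\omega_0^{-b}\,U(\tau)\,\omega_0^{-b}\big\|_{q'\to q}\le C(1+\tau)^2e^{-b\tau}(\sinh\tau)^{-m\theta}.
\]
\end{proposition}

\begin{proof}
For $j\ge0$ let $\chi_j$ be the indicator function of $\{e^j\le\omega_0<e^{j+1}\}$. The left side is at most
\[
\sum_{i,j\ge0}e^{-b(i+j)}\,\|\chi_i\,U(\tau)\,\chi_j\|_{q'\to q}.
\]
The terms with $i+j>\tau-5$ are handled by Proposition \ref{prop:plain}, because
\[
\sum_{i+j>\tau-5}e^{-b(i+j)}\le C(1+\tau)e^{-b\tau}.
\]

If $i+j\le\tau-5$, then $\omega_0\zeta_0\le e^{\tau-3}\le e^\tau/8$ wherever $\chi_i(\omega)\chi_j(\zeta)\ne0$. Also $\|\chi_j\|_{L^q}\le Ce^{m(1-\theta)j}$ by \eqref{eq:geom}. The second bound of Lemma \ref{lem:Kd} and H\"older's inequality give
\[
e^{-b(i+j)}\|\chi_i\,U_\delta\,\chi_j\|_{q'\to q}\le Ce^{-m\tau}e^{(m(1-\theta)-b)(i+j)}\le Ce^{-b\tau}e^{-m\theta\tau},
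\]
where the last step uses \eqref{eq:exp}. Letting $\delta=2^{-l}\delta_0\to0$, we obtain the same bound for $U(\tau)$. There are at most $(1+\tau)^2$ such pairs $(i,j)$, and $e^{-m\theta\tau}\le(\sinh\tau)^{-m\theta}$.
\end{proof}

\section{Proof of Theorem \ref{thm:str}}

By \eqref{eq:g12}, the number
\[
\beta:=2\gamma_1+1-\frac{(N+1)\theta}2=2\gamma_2-1+\frac{(N+1)\theta}2
\]
satisfies
\begin{equation}\label{eq:beta}
\beta<\frac{(N-1)\theta}2=m\theta+b .
\end{equation}
We pass to hyperbolic coordinates. Since $t=e^\tau\omega_0$,
\[
t^{\frac\mu q}u=t^{-b}v=e^{-(b+m)\tau}\omega_0^{-b}V,\qquad
t^{\frac\mu{q'}}F=t^{b}G=e^{(b-m-2)\tau}\omega_0^{b}\,g .
\]
The Jacobian contributes the factor $e^{(m+1)(1-\theta)\tau}$ to the $L^q$ norm and the factor $e^{(m+1)(1+\theta)\tau}$ to the $L^{q'}$ norm. As $(m+1)\theta+b=\frac{(N+1)\theta}2$, the estimate \eqref{eq:str} is exactly
\begin{equation}\label{eq:goal}
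\big\|e^{\beta\tau}\omega_0^{-b}V\big\|_{L^q(\R\times\Hy)}\le C\,\big\|e^{\beta\tau}\omega_0^{b}\,g\big\|_{L^{q'}(\R\times\Hy)} .
\end{equation}

By \eqref{eq:duh} and Proposition \ref{prop:weighted},
\[
e^{\beta\tau}\big\|\omega_0^{-b}V(\tau)\big\|_{L^q(\Hy)}\le C\int_0^\infty\Phi(\sigma)\,e^{\beta(\tau-\sigma)}\big\|\omega_0^{b}\,g(\tau-\sigma)\big\|_{L^{q'}(\Hy)}\md\sigma,
\]
where
\[
\Phi(\sigma)=(1+\sigma)^2e^{(\beta-b)\sigma}(\sinh\sigma)^{-m\theta}.
\]
The function $\Phi$ decays exponentially at infinity by \eqref{eq:beta}. Near $0$ it is $O(\sigma^{-m\theta})$, and $m\theta<1-\theta=\frac2q$ by \eqref{eq:exp}. Hence $\Phi\in L^{q/2}(0,\infty)$. Young's inequality $L^{q/2}*L^{q'}\subset L^q$ now gives \eqref{eq:goal}. This proves Theorem \ref{thm:str}, and with it Theorem \ref{thm:main}. \qed

\end{document}
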